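# A short proof of the Alon–Wei theorem on irregular subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Wei proved that every $n$-vertex graph of minimum degree $\delta$ has a spanning subgraph in which no degree occurs more than $(1+o(1))\lceil n/(\delta+1)\rceil+2$ times, and that the factor $1+o(1)$ can be dropped when $\delta^{1.24}\ge n$ and $n$ is large. We give a short proof using only a variance estimate, Chernoff's inequality and greedy choices. It also lowers the additive constant from $2$ to $1$, which proves their conjectured bound $n/(\delta+1)+2$ for $\delta\ge 110\,(n^4\log n)^{1/5}$.

## 1. Introduction

Graphs are finite and simple, with $n\ge2$ vertices, and logarithms are natural. Let $m(H,k)$ be the number of vertices of degree $k$ in $H$, and let $m(H)=\max_k m(H,k)$.

Alon and Wei [1] conjectured that every graph of minimum degree $\delta$ has a spanning subgraph $H$ with $m(H)\le \frac n{\delta+1}+2$. Their main results [1, Theorems 1.4 and 1.3] give a spanning subgraph $H$ with:

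- **(A)** $m(H)\le(1+o(1))\lceil \frac n{\delta+1}\rceil+2$, for every $\delta$;
- **(B)** $m(H)\le\lceil \frac n{\delta+1}\rceil+2$, if $\delta^{1.24}\ge n$ and $n$ is large;
- **(C)** $m(H,k)=(1+o(1))\frac n{d+1}$ for all $0\le k\le d$, if the graph is $d$-regular and $d^3\log n=o(n)$.

Later work has concentrated on regular graphs. Fox, Luo and Pham [4] extended (C) to $d=o(n/\log^{12}n)$, and Montgomery, Pokrovskiy and Sudakov [9] extended it to all $d=o(n)$. Ma and Xie [8] obtained $|m(H,k)-\frac n{d+1}|\le 2d^2$. Cao, Tang and Wu [3] obtained error at most $1$ for $2\le d\le n^{1/12-\varepsilon}$ and large $n$. These results do not cover (A) or (B), for which I know of no proof other than the original one.

We prove all three statements in a stronger form.

**Theorem 1.** *Let $G$ have $n$ vertices and minimum degree $\delta$.*

1. *$G$ has a spanning subgraph $H$ with $m(H)\le\big\lceil(1+o(1))\frac n{\delta+1}\big\rceil$, where $o(1)\to0$ as $n\to\infty$, uniformly in $G$.*
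2. *If $\delta\ge110\,(n^4\log n)^{1/5}$, then $G$ has a spanning subgraph $H$ with $m(H)\le\lceil\frac n{\delta+1}\rceil+1$.*
3. *If $G$ is $d$-regular and $d^3=o(n)$, then $G$ has a spanning subgraph $H$ with $m(H,k)=(1+o(1))\frac n{d+1}$ for all $0\le k\le d$.*

The three parts imply (A), (B) and (C) respectively; for (B), note that $1/1.24>4/5$. The bound in part 2 is less than $\frac n{\delta+1}+2$, so it proves the conjecture in this range. It is attained by complete graphs. Part 3 is not a new statement (see [4, 8, 9]), but it comes out of the proof of part 1.

### What is simpler

The difficult case is that of large $\delta$. As in [1] and in earlier work of Przybyło [10], we split the vertices into a big set $B$ and a small set $S$. On $B$ we take the random threshold subgraph of Frieze, Gould, Karoński and Pfender [5]. Each vertex of $B$ then corrects its degree using its edges to $S$. The problem is to control the degrees in $S$ afterwards.

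To do so, the proof in [1] divides $S$ into many layers with different edge densities and tracks the effect of the corrections on each layer. It bounds the number of vertices whose degrees could collide. It then runs a quarter-integer version of the Kalkowski–Karoński–Pfender algorithm [7] inside $S$, and rounds the result by a Beck–Fiala argument.

We replace all of these steps with one device. We pair up some edges $bs,bs'$, where $b\in B$ and $s,s'\in S$, and require that **exactly one edge of each pair be used**. The earlier of $s,s'$ decides which one, and its decision does not affect the degree of $b$. Each vertex of $S$ gets so many decisions that it can choose its degree greedily, whatever the corrections have done to it. We use no edges inside $S$, and we never estimate the $H$-degree of a vertex of $S$.

To give the last vertices of $S$ some decisions too, a few vertices of $B$ are allowed two consecutive degrees. This two-value slack is borrowed from [7]. We keep $S$ and $B$ from colliding by reserving a sparse set of degrees for $S$; a related sparsity restriction appears in [9].

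For small $\delta$, a variance estimate replaces the Hajnal–Szemerédi theorem used in [1].

## 2. Large minimum degree

We use the following standard Chernoff bound. If $X$ is a sum of independent random variables with values in $[0,2]$, $\mathbb EX\le\mu$ and $0<\eta\le1$, then

$$\mathbb P\big(|X-\mathbb EX|>\eta\mu\big)\le2e^{-\eta^2\mu/6}.\tag{1}$$

It follows from Bernstein's inequality [2, Chapter 2], since $\operatorname{Var}X\le2\mu$.

**Proposition 2.** *Let $M\ge10$ be an integer, and let $G$ have $n$ vertices and minimum degree $\delta\ge10^6M^4\log n$. Then $G$ has a spanning subgraph $H$ with*

$$m(H)\le Q:=\Big\lceil\Big(1+\frac5M\Big)\frac n\delta\Big\rceil .$$

**Proof.** Write $d(v)$ for the degree of $v$ in $G$. Put $p=1/(6M^2)$, so that $p\delta\ge10^5M^2$. Fix a multiple $L$ of $M$ with $p\delta/5\le L\le p\delta/4$. Call the intervals $[iL,(i+1)L)$, for $i=0,1,\dots$, *blocks*. Fix an ordering of the vertices.

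**Step 1: random choices.** For each vertex $v$ choose $x_v\in[0,1]$ and $r_v\in\{1,\dots,M\}$, all uniformly and independently. Let

$$S=\{v:x_v>1-p\},\qquad B=V(G)\setminus S.$$

Put an edge $uv$ of $G[B]$ in $H$ exactly when $x_u+x_v\ge1-p$. Let $a(b)$ be the number of such edges at $b\in B$. No edge of $G[S]$ is put in $H$. It remains to decide the edges between $B$ and $S$.

For $b\in B$, list its edges to $S$ as $e_1,\dots,e_{c(b)}$, from the *latest* endpoint in $S$ to the *earliest*.

- Call $e_j$ *free* if $j\equiv r_b\pmod M$.
- If $e_j$ is free and $j\ge2$, call $e_{j-1}$ its *partner*.
- Call the remaining edges of the list *spare*.

A partner is never free, and it belongs to exactly one free edge. We will obey the following rule.

> **Rule.** A partner lies in $H$ if and only if its free edge does not.

The only free edge at $b$ that can lack a partner is $e_1$, and this requires $r_b=1$. Accordingly, define the *width* of $b$ to be $w(b)=2$ if $r_b=1$, and $w(b)=1$ otherwise. Finally, let $y(b)=(x_b+p/2)\,d(b)$.

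**Claim.** *The random choices can be made so that:*

- **(a)** *for every $b\in B$, both $|a(b)-x_bd(b)|$ and $|c(b)-p\,d(b)|$ are at most $p\,d(b)/20$;*
- **(b)** *$|S|\le2pn$;*
- **(c)** *every $s\in S$ is incident with at least $\delta/(2M)$ free edges;*
- **(d)** *for every block $I$, the vertices $b\in B$ with $y(b)\in I$ have total width at most $(1+2/M)\,nL/\delta$.*

*Proof of the claim.* Each item is an application of (1).

(a) Condition on $x_b\le1-p$. A neighbour $u$ contributes to $a(b)$ exactly when $x_u\in[1-p-x_b,\,1-p]$. So $a(b)\sim\mathrm{Bin}(d(b),x_b)$, and likewise $c(b)\sim\mathrm{Bin}(d(b),p)$. Take $\mu=d(b)$ and $\eta=p/20$.

(b) We have $|S|\sim\mathrm{Bin}(n,p)$. Take $\mu=n$ and $\eta=p$.

(c) Condition on $x_s>1-p$. Then $s$ has $\mathrm{Bin}(d(s),1-p)$ neighbours in $B$. Given all the $x_v$, the edges from $s$ to these neighbours are free independently, each with probability $1/M$. So the number of free edges at $s$ is $\mathrm{Bin}(d(s),(1-p)/M)$. Take $\mu$ to be its mean and $\eta=1/3$.

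(d) The contribution of a vertex $v$ lies in $[0,2]$ and depends only on $(x_v,r_v)$. Its expectation is at most $(1+1/M)L/d(v)$, so the total has mean at most $(1+1/M)\,nL/\delta$. Take $\mu=2nL/\delta$ and $\eta=1/(2M)$. Since $y(b)<n$, at most $n$ blocks matter.

In every case $\eta^2\mu\ge p^2\delta/400\ge66\log n$. Thus there are at most $5n$ bad events, each of probability at most $2n^{-11}$. The union bound proves the claim.

Fix such a choice. The rest of the proof is deterministic.

**Step 2: the degrees available to $b\in B$.** Suppose that $b$ has $f$ free edges and $g$ partners. By (a),

$$g\le f\le c(b)/M+1\le 0.15\,p\,d(b).$$

Suppose we put $\sigma$ of the $c(b)-f-g$ spare edges at $b$ in $H$, and set $t=a(b)+g+\sigma$. However the free edges are decided, the Rule guarantees that

$$t\le d_H(b)\le t+w(b)-1.\tag{2}$$

By choosing $\sigma$, we can make $t$ any integer in $[a(b)+g,\ a(b)+c(b)-f]$. By (a),

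$$a(b)+g\le(x_b+p/4)\,d(b),\qquad a(b)+c(b)-f\ge(x_b+3p/4)\,d(b).$$

So $t$ can be any integer within distance $p\,d(b)/4$ of $y(b)$. Since $p\,d(b)/4\ge L$, it can be *any integer of the block containing $y(b)$*.

**Step 3: $B$ gets degrees not divisible by $M$.** Fix a block $I$. Its integers that are not divisible by $M$ form $L/M$ runs of $M-1$ consecutive integers. Take $Q$ copies of each run and call them *shelves*.

Place the vertices $b\in B$ with $y(b)\in I$ on the shelves one after another, leaving no gaps, with $b$ occupying $w(b)$ consecutive places. Move to a new shelf only when the next vertex does not fit. At that moment at least $M-2$ places of the current shelf are occupied. Since $M\ge10$,

$$Q\cdot\frac LM\cdot(M-2)\ \ge\ \Big(1+\frac5M\Big)\Big(1-\frac2M\Big)\frac{nL}\delta\ \ge\ \Big(1+\frac2M\Big)\frac{nL}\delta .$$

So by (d) we do not run out of shelves.

Do this for every block. Using Step 2, decide the spare edges at each $b\in B$ so that $t$ is the first integer occupied by $b$. By (2), the final degree of $b$ will be an integer that $b$ occupies. Hence no vertex of $B$ will have degree divisible by $M$, and each degree will occur at most $Q$ times in $B$.

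**Step 4: $S$ gets degrees divisible by $M$.** Go through $S$ from earliest to latest. At each $s$ we decide the free edges at $s$, and the Rule then decides their partners, which end at later vertices of $S$.

When we reach $s$, every partner edge at $s$ has already been decided, because its free edge ends at an earlier vertex of $S$. So the undecided edges at $s$ are exactly its free edges. By (c), we can give $s$ any degree in a range of at least $\delta/(2M)$ consecutive integers. This range contains at least

$$\lfloor\delta/(2M^2)\rfloor=\lfloor3p\delta\rfloor\ge2p\delta$$

multiples of $M$. By (b), the number of earlier vertices of $S$ is less than $2pn\le2p\delta\cdot Q$. So one of these multiples has been used fewer than $Q$ times. Give $s$ that degree; it does not change afterwards.

At the end every edge has been decided and the Rule holds. Each multiple of $M$ occurs as a degree at most $Q$ times, and by Step 3 so does every other integer. ∎

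## 3. Small minimum degree

Here we use the threshold subgraph of [5] without corrections. The symmetry argument below, and the idea of splitting vertices of high degree, are from [1]. The variance estimate (3) is a standard second-moment counterpart of the read-$k$ inequality [6]; we include its proof.

**Proposition 3.** *Let $G$ have $n$ vertices and minimum degree $\delta$.*

1. *If $G$ is $d$-regular, it has a spanning subgraph $H$ with $\big|m(H,k)-\frac n{d+1}\big|\le\sqrt{(d+1)n}$ for all $0\le k\le d$.*
2. *In general, $G$ has a spanning subgraph $H$ with $m(H)\le\frac n{\delta+1}+2(\delta+1)n^{2/3}$.*

**Proof.** Fix an integer $D\ge0$, and let $W$ be the set of vertices of degree at most $D$. Temporarily split each vertex outside $W$ into leaves, one for each incident edge. Give the vertices of the resulting graph independent uniform labels $x_v\in[0,1]$. Let $H$ consist of the edges whose two labels sum to at least $1$, regarded as edges of $G$.

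For $v\in W$, the degree $d_H(v)$ counts the neighbours $u$ with $x_u\ge1-x_v$. The number $1-x_v$ and the $d(v)$ neighbouring labels are independent and uniform, so all their orderings are equally likely. Hence $d_H(v)$ is uniform on $\{0,\dots,d(v)\}$.

Let $Z_{v,k}$ be the indicator of $d_H(v)=k$, and let $N_k=\sum_{v\in W}Z_{v,k}$. Reveal the labels one at a time. For a random variable $Z$, let $\Delta_iZ$ be the change in its conditional expectation when the $i$th label is revealed. These differences are orthogonal, so $\operatorname{Var}Z=\sum_i\mathbb E(\Delta_iZ)^2$. Also, $\Delta_iZ=0$ if $Z$ does not depend on the $i$th label. Each label affects the degrees of at most $D+1$ vertices of $W$, so Cauchy–Schwarz gives

$$(\Delta_iN_k)^2\le(D+1)\sum_{v\in W}(\Delta_iZ_{v,k})^2.$$

Take expectations, sum over $i$ and $k$, and use $\sum_k\operatorname{Var}Z_{v,k}\le\sum_k\mathbb EZ_{v,k}=1$. This gives

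$$\mathbb E\sum_k(N_k-\mathbb EN_k)^2\le(D+1)\sum_{v\in W}\sum_k\operatorname{Var}Z_{v,k}\le(D+1)n.\tag{3}$$

So some outcome satisfies $|N_k-\mathbb EN_k|\le\sqrt{(D+1)n}$ for all $k$ simultaneously.

Part 1 follows by taking $D=d$.

For part 2, first select $\delta$ edges at each vertex and delete all edges that were not selected. All degrees remain at least $\delta$, and at most $\delta n$ edges remain. Apply the construction to this graph with $D=\lfloor n^{1/3}\rfloor$. Then $\mathbb EN_k\le n/(\delta+1)$ for every $k$, and at most $2\delta n/(D+1)$ vertices lie outside $W$. Hence

$$m(H)\le\frac n{\delta+1}+\sqrt{(D+1)n}+\frac{2\delta n}{D+1}\le\frac n{\delta+1}+2(\delta+1)n^{2/3}.\qquad∎$$

## 4. Proof of Theorem 1

**Part 1.** If $\delta<n^{1/7}$, then Proposition 3(2) gives
$$m(H)\le\big(1+O(n^{-1/21})\big)\frac n{\delta+1}.$$
If $\delta\ge n^{1/7}$ and $n$ is large, then Proposition 2 applies with $M=\lfloor n^{1/30}\rfloor$ and gives
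$$m(H)\le\Big\lceil\big(1+O(n^{-1/30})\big)\frac n{\delta+1}\Big\rceil.$$
The implied constants are absolute.

**Part 2.** Take $M=\lceil10n/\delta\rceil$, so that $10\le M\le11n/\delta$. Since $10^6\cdot11^4<110^5$, the hypothesis on $\delta$ gives $10^6M^4\log n\le\delta$, and Proposition 2 applies. The hypothesis also gives $\delta^2\ge2n$, so

$$\Big(1+\frac5M\Big)\frac n\delta\le\frac n\delta+\frac12=\frac n{\delta+1}+\frac n{\delta(\delta+1)}+\frac12\le\frac n{\delta+1}+1 .$$

Therefore $m(H)\le\lceil\frac n{\delta+1}\rceil+1$.

**Part 3.** If $d^3=o(n)$, then $\sqrt{(d+1)n}=o\big(\frac n{d+1}\big)$, and Proposition 3(1) gives the result. ∎
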